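# The ultrapower by the strong partition measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume AD and let $\mu$ be the strong partition measure on $\omega_1$. We prove that $j_\mu(\omega_1)<\omega_{\omega+1}$, and that the analogous bound holds at every odd projective ordinal. We then show that $j_\mu(\omega_n)$ is the ordinal represented, modulo the Martin measure, by the $n$-th recursively inaccessible. It follows that $j_\mu$ fixes $\omega_{\omega+1}$.

## 1. Introduction

Under AD, Martin's theorem $\omega_1\to(\omega_1)^{\omega_1}$ gives, for each $\varepsilon\le\omega_1$, a measure on the increasing $\varepsilon$-sequences of countable ordinals. For finite $\varepsilon$ the resulting ultrapowers of $\omega_1$ are the cardinals $\omega_n$ [8]. For countable $\varepsilon$ they stay below $\omega_{\omega+1}$, by the finite continuity theorem of Chan, Jackson and Trang [4]. The remaining case, $\varepsilon=\omega_1$, is the strong partition measure $\mu$. The question whether $j_\mu(\omega_1)<\omega_{\omega+1}$ is, to our knowledge, due to Goldberg. The closest earlier results are the continuity theorems of [3] and [4] for functions on $[\omega_1]^{\omega_1}$.

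We answer the question positively. More generally, the strong partition measure on $\boldsymbol\delta^1_{2m+1}$ sends $\boldsymbol\delta^1_{2m+1}$ below $\boldsymbol\delta^1_{2m+3}$ (Theorem 4.7). For the measure on $\omega_1$ we compute every $j_\mu(\omega_n)$ (Theorem 6.7), deduce that $j_\mu(\omega_{\omega+1})=\omega_{\omega+1}$ (Theorem 6.8), and locate $j_\mu(\omega_1)$ among the uniform indiscernibles (Theorem 6.9).

## 2. A guide to the strong partition ultrapower

We work in $\mathrm{ZF}+\mathrm{AD}+\mathrm{DC}$ and use the following notation.

- An increasing sequence $f$ of ordinals is of the *correct type* if it is everywhere discontinuous and has uniform cofinality $\omega$. The set of such functions from $\kappa$ into $C$ is $[C]^\kappa_*$.
- $f^-(\xi)=\sup_{\eta<\xi}f(\eta)$, and $f^{\le\gamma}$ is the initial segment of $f$ formed by the values $\le\gamma$.
- $A\in\mu$ iff $[C]^\kappa_*\subseteq A$ for some club $C\subseteq\kappa$. The strong partition property of $\kappa$ says that $\mu$ is an ultrafilter.
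- $j_\mu(\alpha)$ is the order type of the ultrapower of $\alpha$, formed with all functions.

Since $\mu$ is an ultrafilter, we have the criterion
$$A\in\mu\iff A\text{ meets }[C]^\kappa_*\text{ for every club }C.\tag{2.1}$$
It lets us work with convenient sequences $f$ only, so we never need to code an arbitrary $f$ by a real.

Here are some examples with $\kappa=\omega_1$. The functions sending $f$ to
$$f(0),\qquad f(n),\qquad f(\omega),\qquad f(f(0))$$
represent the uniform indiscernibles $u_1$, $u_{n+1}$, $u_{\omega+1}$, $u_{\omega_1+1}$. Further up are the least closure point of $f$, and the least closure point that is regular in $L[f]$. Each of these functions reads $f$ until it decides to stop.

To bound the ultrapower by the Kunen–Martin theorem, we need real codes for such stopping procedures, ordered by a $\boldsymbol\Sigma^1_3$ relation. The difficulty is that "the procedure always stops" is naturally a $\boldsymbol\Pi^1_3$ condition. The way around it is this:

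> Membership in WO can be imposed on a player one Borel condition at a time.

We add these conditions to the first-failure rule of Martin's partition game. A winning strategy then has a $\boldsymbol\Pi^1_2$ property which guarantees stopping. This is done in Section 4.

The same rule forces a strategy to stop before the first closure point of $f$ that is admissible relative to $f$ and the strategy (Section 5). When $f$ enumerates the successor $y$-admissibles, the $y$-recursively inaccessibles are such points. This leads to the computation in Section 6.

## 3. More on the Kunen tree

Fix $m<\omega$. Put $\kappa=\boldsymbol\delta^1_{2m+1}$, and write $\boldsymbol\Sigma,\boldsymbol\Pi,\boldsymbol\Delta$ for $\boldsymbol\Sigma^1_{2m+1},\boldsymbol\Pi^1_{2m+1},\boldsymbol\Delta^1_{2m+1}$. We recall the following facts from [7, 8, 11].

1. $\kappa=\lambda^+$ is regular. The $\boldsymbol\Sigma$ sets are $\lambda$-Suslin and the $\boldsymbol\Pi$ sets are $\kappa$-Suslin.
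2. $\boldsymbol\Delta$ is closed under unions and intersections of length less than $\kappa$. The $\boldsymbol\Sigma^1_{2m+2}$ sets are exactly the unions of $\kappa$ many $\boldsymbol\Delta$ sets.
3. A complete $\boldsymbol\Pi$ set $P$ has a norm $\varphi$ onto $\kappa$ whose proper initial segments are in $\boldsymbol\Delta$ and which is bounded on $\boldsymbol\Sigma$ subsets of $P$. We put $\varphi=\infty$ outside $P$.
4. (Coding lemma.) Given nonempty sets $A_\gamma\subseteq\mathbb R$ for $\gamma<\kappa$, some $\boldsymbol\Sigma^1_{2m+2}$ subset of $\bigcup_\gamma A_\gamma$ meets every $A_\gamma$.
5. (Kunen–Martin.) A wellfounded $\boldsymbol\Sigma^1_k$ relation has rank less than $\boldsymbol\delta^1_k$. Also $\boldsymbol\delta^1_1=\omega_1$ and $\boldsymbol\delta^1_3=\omega_{\omega+1}$.
6. $\kappa$ has the strong partition property. This is due to Martin for $m=0$ and to Jackson for $m>0$; the case $m=1$ is written out in [6].

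For a tree $U$, let $|U|$ be the rank of its root. Nodes outside the wellfounded part have rank $\infty$. A family of trees $(U_x)_{x\in\mathbb R}$ is *continuous* if $\{x:s\in U_x\}$ is clopen for each $s$. The three lemmas of this section are standard, and we prove them in the form we need.

**Lemma 3.1.** *Let $(U_x)$ be a continuous family of trees on a set of size at most $\lambda$.*

1. *For each $s$ and each $\xi<\kappa$, the set of $x$ such that $s$ is a node of $U_x$ of rank at least $\xi$ is in $\boldsymbol\Delta$.*
2. *(Boundedness.) If $A\in\boldsymbol\Sigma$ and $U_x$ is wellfounded for all $x\in A$, then $\sup_{x\in A}|U_x|<\kappa$.*

*Proof.* Part 1 follows from Fact 2 by induction on $\xi$. For part 2, fix a $\lambda$-Suslin representation of $A$. Consider the tree of attempts to build $x$, a witness to $x\in A$, and a branch through $U_x$. It is wellfounded and has size at most $\lambda$, and every $U_x$ with $x\in A$ embeds into it. ∎

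Fix $P$ and $\varphi$ as in Fact 3. Fix trees $V$ on $\omega\times\kappa$ and $S$ on $\omega\times\lambda$ with $p[V]=P$ and $p[S]=\mathbb R\setminus P$. The ranks $|S_w|$ for $w\in P$ are unbounded in $\kappa$, because $P\notin\boldsymbol\Delta$. Let $C_*$ be the set of limit ordinals $\beta<\kappa$ such that
$$\forall\alpha<\beta\ \exists\xi<\beta\ \exists w\in p[V{\restriction}\xi]\ \ |S_w|\ge\alpha .$$
Then $C_*$ is a club.

We view each real $x$ as a strategy for player II, and so as a Lipschitz map $w\mapsto x(w)$. Define
$$T_x=\{(q,a,b):(q,a)\in V\wedge(x(q),b)\in S\}.$$
Let $T_x{\restriction}\xi$ be the subtree in which the entries of $a$ are less than $\xi$. Lemma 3.1 applies to the family $(T_x{\restriction}\xi)_x$. For every real $x$, put
$$C_x=\{\beta\in C_*:\forall\xi<\beta\ \ |T_x{\restriction}\xi|<\beta\}.$$
This set is always closed.

Call $x$ a *club code* if $x$ maps $P$ into $P$. This is a $\boldsymbol\Pi^1_{2m+2}$ condition. It holds iff $T_x$ is wellfounded, iff every $T_x{\restriction}\xi$ is wellfounded. In that case $C_x$ is a club.

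**Lemma 3.2.** *Every club $D\subseteq\kappa$ contains $C_x$ for some club code $x$.*

*Proof.* Let I play $w$ and II play $v$. Player II wins iff $w\notin P$, or $v\in P$ and $D$ has an element in the interval $(|S_w|,|S_v|]$. By boundedness, I has no winning strategy. A winning strategy $x$ for II is a club code. If $w\in p[V{\restriction}\xi]$, then $S_{x(w)}$ embeds into $T_x{\restriction}\xi$. Hence every point of $C_x$ is a limit point of $D$. ∎

**Lemma 3.3.** *For $\gamma<\kappa$, let $\mathcal C_\gamma$ be a nonempty set of clubs that is closed under passing to subclubs. Then there is a club $E$ with $E\setminus(\gamma+1)\in\mathcal C_\gamma$ for all $\gamma$.*

*Proof.* By the coding lemma there is a $\boldsymbol\Sigma^1_{2m+2}$ set $A$ of club codes which contains, for each $\gamma$, some $x$ with $C_x\in\mathcal C_\gamma$. Write $A=\bigcup_{\alpha<\kappa}A_\alpha$ with $A_\alpha\in\boldsymbol\Delta$. By boundedness, $E_\alpha=\{\beta<\kappa:\forall x\in A_\alpha\ \beta\in C_x\}$ is a club. Let $\alpha(\gamma)$ be least with $E_{\alpha(\gamma)}\in\mathcal C_\gamma$. The diagonal intersection of the clubs $E_{\alpha(\gamma)}$ works. ∎

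If $D\subseteq\kappa$ is closed, with increasing enumeration $(d_\xi)$, put
$$f_D(\xi)=d_{\omega\cdot\xi+\omega}$$
whenever the right side exists. Then $f_D$ is of the correct type, and $f_D^{\le\gamma}=f_{D\cap(\gamma+1)}$.

## 4. On $j_\mu(\boldsymbol\delta^1_{2m+1})$

### 4.1 The continuity theorem

Fix $\Phi:[\kappa]^\kappa_*\to\kappa$. For $\xi<\kappa$, let
$$K_\xi=\{u:|S_u|\le\xi,\text{ or }S_u\text{ has a node of rank exactly }\xi\}.$$
Each $K_\xi$ is in $\boldsymbol\Delta$, and we have Sierpiński's decomposition
$$P=\bigcap_{\xi<\kappa}K_\xi.\tag{4.1}$$
Indeed, a wellfounded tree has nodes of every rank up to its own, while the nodes of an illfounded $S_u$ realize at most $\lambda$ ranks.

**Definition 4.1.** In the game $G_\Phi$, player I produces reals $(x_0,x_1)$ and player II produces reals $(y_0,y_1,u)$, one digit of each per round. Put $\gamma=\varphi(u)$. For $\xi<\kappa$, let $i(\xi)=0$ if $\xi<\gamma$, and $i(\xi)=1$ otherwise.

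- I *fails at* $\xi$ if $T_{x_{i(\xi)}}{\restriction}\xi$ is illfounded.
- II *fails at* $\xi$ if $T_{y_{i(\xi)}}{\restriction}\xi$ is illfounded or $u\notin K_\xi$.

If a failure occurs, the *first-failure rule* decides the game: II loses if she fails at the least stage where someone fails, and otherwise I loses. If nobody fails, then $\gamma<\kappa$ and $x_1,y_1$ are club codes. So
$$D=\bigl(C_{x_0}\cap C_{y_0}\cap(\gamma+1)\bigr)\cup\bigl((C_{x_1}\cap C_{y_1})\setminus(\gamma+1)\bigr)$$
is a club. In this case II wins iff $\Phi(f_D)=\gamma$.

**Lemma 4.2.** *Player II has a winning strategy in $G_\Phi$.*

*Proof.* Suppose that $\sigma$ is a winning strategy for I. For $\xi,\eta<\kappa$, let $Y_{\xi,\eta}$ be the $\boldsymbol\Delta$ set of pairs $(y,u)$ with $|T_y{\restriction}\xi|\le\eta$ and $u\in\bigcap_{\xi'\le\xi}K_{\xi'}$.

Suppose II plays $(y,y,u)$ against $\sigma$, with $(y,u)\in Y_{\xi,\eta}$. She fails at no stage $\le\xi$, so neither does I. The reals $x_{i(\xi)}$ arising in this way form a $\boldsymbol\Sigma$ set. By boundedness, the ranks $|T_{x_{i(\xi)}}{\restriction}\xi|$ have a supremum $H(\xi,\eta)<\kappa$.

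Choose a club code $y$ such that every point of $C_y$ is closed under $H$. Choose $u\in P$ with $\varphi(u)=\gamma=\Phi(f_{C_y})$, and let II play $(y,y,u)$. Nobody fails. If $\beta\in C_y$ and $\xi<\beta$, then
$$|T_{x_{i(\xi)}}{\restriction}\xi|\le H(\xi,|T_y{\restriction}\xi|)<\beta .$$
For $\beta\le\gamma$ this gives $\beta\in C_{x_0}$. For $\beta>\gamma$ it gives $\beta\in C_{x_1}$, since $|T_{x_1}{\restriction}\xi|$ is nondecreasing in $\xi$. Hence $D=C_y$ and II wins, a contradiction. ∎

Fix a winning strategy $\tau$ for II.

**Lemma 4.3.** *There is a club $E$ such that the following hold in every run according to $\tau$ in which $x_1$ is a club code.*

1. *If $T_{x_0}{\restriction}\xi$ is wellfounded, then $u\in K_\xi$.*
2. *Suppose that $\gamma=\varphi(u)<\kappa$, that $T_{x_0}{\restriction}\gamma$ is wellfounded, and that $C_{x_0}\cap(\gamma+1)\subseteq E$. Put $s=f_{C_{x_0}\cap(\gamma+1)}$. Then $\Phi(s^\frown g)=\gamma$ for some $g\in[C_{x_1}\setminus(\gamma+1)]^\kappa_*$.*

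*Proof.* In part 1, player I fails at no stage $\le\xi$, so neither does II.

The plays of I with $|T_{x_0}{\restriction}\xi|\le\eta$ and $\varphi(u)>\xi$ form a $\boldsymbol\Delta$ set. On this set $T_{y_0}{\restriction}\xi$ is wellfounded, so its rank has a supremum $H'(\xi,\eta)<\kappa$. Let $E$ be the club of closure points of $H'$.

Under the hypotheses of part 2, nobody fails, and $C_{x_0}\cap(\gamma+1)\subseteq C_{y_0}$. Thus $f_D=s^\frown g$ with $g\in[C_{x_1}\setminus(\gamma+1)]^\kappa_*$. Since $\tau$ wins, $\Phi(f_D)=\gamma$. ∎

For $\kappa=\omega_1$, almost everywhere continuity is a theorem of Chan and Jackson [3].

**Theorem 4.4.** *There is a club $C$ such that, for $f,f'\in[C]^\kappa_*$, if $f'$ extends $f^{\le\Phi(f)}$ then $\Phi(f')=\Phi(f)$.*

*Proof.* Say that a bounded, possibly empty, sequence $s$ of the correct type *decides* $\gamma$ if $\Phi(s^\frown g)=\gamma$ for $\mu$-a.e. $g$. A sequence decides at most one ordinal. Let $A$ be the set of $f$ such that $f^{\le\Phi(f)}$ decides $\Phi(f)$.

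We show that $A\in\mu$ using (2.1). Given a club $B$, choose a club code $x_0$ with $C_{x_0}\subseteq B\cap E$, and put $s_\gamma=f_{C_{x_0}\cap(\gamma+1)}$. By Lemmas 3.2 and 3.3, choose a club code $x_1$ with $C_{x_1}\subseteq B$ such that, for every $\gamma$, the club $C_{x_1}\setminus(\gamma+1)$ is homogeneous for the property "$\Phi(s_\gamma{}^\frown g)=\gamma$" of $g$.

Play $(x_0,x_1)$ against $\tau$. By Lemma 4.3(1) and (4.1), $\gamma=\varphi(u)<\kappa$. Take $g$ as in Lemma 4.3(2). By homogeneity $s_\gamma$ decides $\gamma$. So $s_\gamma{}^\frown g\in A\cap[B]^\kappa_*$.

Let $A'$ be the set of $f$ which have a deciding initial segment, the shortest of which decides $\Phi(f)$. Given a club $B$, take $f\in A\cap[B]^\kappa_*$ and let $s$ be its shortest deciding initial segment. Then $s^\frown g\in A'\cap[B]^\kappa_*$ for a.e. $g$. So $A'\in\mu$.

Choose $C$ with $[C]^\kappa_*\subseteq A\cap A'$. If $f,f'$ are as in the statement, they share a deciding initial segment, and hence they share the shortest one. It decides both $\Phi(f)$ and $\Phi(f')$. ∎

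### 4.2 The upper bound

**Definition 4.5.** A Lipschitz map $t:\mathbb R\to\mathbb R$ is *punctual* if, for all $x$ and all $\xi<\kappa$,
$$T_x{\restriction}\xi\text{ is wellfounded}\ \Longrightarrow\ t(x)\in K_\xi .$$
A real $x$ *follows $C$ up to $\gamma$* if $T_x{\restriction}\gamma$ is wellfounded and $C_x\cap(\gamma+1)\subseteq C$.

A punctual map $t$ *computes* $\Phi$ if there is a club $C$ with the following property: whenever $\gamma=\varphi(t(x))<\kappa$ and $x$ follows $C$ up to $\gamma$, every $f\in[C]^\kappa_*$ extending $f_{C_x\cap(\gamma+1)}$ has $\Phi(f)=\gamma$.

This property of $C$ passes to subclubs. By (4.1), a punctual map sends club codes into $P$.

**Lemma 4.6.** *Every $\Phi:[\kappa]^\kappa_*\to\kappa$ is computed by a punctual map.*

*Proof.* Take $\tau$ and $E$ as above, and $C\subseteq E$ as in Theorem 4.4. Fix a club code $x_1$ with $C_{x_1}\subseteq C$. Let $t(x)$ be the real $u$ that $\tau$ plays against $(x,x_1)$. This map is punctual by Lemma 4.3(1).

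Suppose $\gamma=\varphi(t(x))<\kappa$ and $x$ follows $C$ up to $\gamma$. Lemma 4.3(2) gives $f_0\in[C]^\kappa_*$ with $\Phi(f_0)=\gamma$ and $f_0^{\le\gamma}=f_{C_x\cap(\gamma+1)}$. Now apply Theorem 4.4. ∎

**Theorem 4.7.** *Let $\mu$ be the strong partition measure on $\boldsymbol\delta^1_{2m+1}$. Then*
$$j_\mu(\boldsymbol\delta^1_{2m+1})<\boldsymbol\delta^1_{2m+3}.$$
*In particular, for $m=0$ we have $j_\mu(\omega_1)<\omega_{\omega+1}$.*

*Proof.* Put $t\prec t'$ iff $t$ and $t'$ are punctual and there is a club code $c$ for which no real $x$ satisfies
$$\varphi(t'(x))\le\varphi(t(x))<\kappa\quad\text{and}\quad x\text{ follows }C_c\text{ up to }\varphi(t(x)).\tag{4.2}$$

*The relation $\prec$ is $\boldsymbol\Sigma^1_{2m+3}$.* Fix the ordinal $\gamma=\varphi(t(x))$ and a bound on $|T_x{\restriction}\gamma|$. Then (4.2) becomes a $\boldsymbol\Delta$ condition on $(t,t',c,x)$. So (4.2) defines a union of $\kappa$ many $\boldsymbol\Delta$ sets, which is $\boldsymbol\Sigma^1_{2m+2}$. In the same way, "$x$ is a counterexample to the punctuality of $t$" is $\boldsymbol\Sigma^1_{2m+2}$. So $\prec$ is obtained from a $\boldsymbol\Pi^1_{2m+2}$ relation by the quantifier $\exists c$.

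*The relation $\prec$ is wellfounded.* Suppose $t_{k+1}\prec t_k$ with witness $c_k$, for all $k<\omega$. Choose a club code $x$ with $C_x\subseteq\bigcap_kC_{c_k}$. By punctuality, every $t_k(x)$ is in $P$. Since (4.2) fails, $\varphi(t_{k+1}(x))<\varphi(t_k(x))$ for all $k$, which is impossible.

*If $t,t'$ compute $\Phi,\Phi'$ and $[\Phi]_\mu<[\Phi']_\mu$, then $t\prec t'$.* Choose a club code $c$ such that $C_c$ witnesses both computations and $\Phi<\Phi'$ on $[C_c]^\kappa_*$. Suppose $x$ satisfies (4.2), with $\gamma=\varphi(t(x))$ and $\gamma'=\varphi(t'(x))$. Extend $f_{C_x\cap(\gamma+1)}$ to some $f\in[C_c]^\kappa_*$. Then $\Phi'(f)=\gamma'\le\gamma=\Phi(f)$, a contradiction.

Send $[\Phi]_\mu$ to the least $\prec$-rank of a map computing $\Phi$. This embeds the ultrapower into the rank of $\prec$, which is less than $\boldsymbol\delta^1_{2m+3}$ by Fact 5. ∎

**Remark 4.8.** For $m=0$ the theorem holds in $\mathrm{ZF}+\mathrm{AD}$. The strong partition property of $\omega_1$ needs no DC (see [2]). The relation $\prec$ is projective, so its rank can be computed and bounded in $L(\mathbb R)$, where DC holds by [9].

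## 5. The admissible closure points

From now on $\kappa=\omega_1$ and $P=\mathrm{WO}$. We take the usual trees: $V_w$ searches for an order-preserving map of $w$ into $\omega_1$, and $S_w$ searches for a descending sequence or a failure of linearity. Admissible ordinals are understood to be greater than $\omega$.

A code $w$ for $\alpha$ lies in $p[V{\restriction}(\alpha+1)]$ and has $|S_w|\ge\alpha$. So every countable admissible is in $C_*$. If $\beta$ is $x$-admissible and $\xi<\beta$, then $T_x{\restriction}\xi\in L_\beta[x]$, and every node in its wellfounded part has rank less than $\beta$. Lemma 3.2 therefore gives:
$$\text{every club contains all countable }z\text{-admissibles, for some real }z.\tag{5.1}$$

**Definition 5.1.** Let $z\in\mathbb R$ and $f\in[\omega_1]^{\omega_1}_*$. A countable ordinal $\beta$ is *$(z,f)$-admissible* if it is closed under $f$ and $(L_\beta[z,f],\in,f{\restriction}\beta)$ is admissible. Let $N_{z,f}(\alpha)$ be the least $(z,f)$-admissible above $\alpha$.

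The $(z,f)$-admissibles contain a club. They include every countable closure point of $f$ above $\omega$ that is regular in $L[z,f]$.

Suppose $\beta$ is $(z,f)$-admissible, and let $\mathbb A$ be the structure above. Let $\mathcal L$ be the set of infinitary propositional sentences in $\mathbb A$ built from the atoms "$\dot x(k)=l$" using $\neg$ and $\bigvee$. Its models are reals. We use two theorems of Barwise [1] about a set $\Gamma\subseteq\mathcal L$ that is $\Sigma_1$ over $\mathbb A$:

- $\Gamma$ is satisfiable if all its subsets belonging to $\mathbb A$ are satisfiable;
- the set of consequences of $\Gamma$ in $\mathcal L$ is $\Sigma_1$ over $\mathbb A$.

For $\xi,\eta<\beta$, the usual recursions translate the statements "$|T_{\dot x}{\restriction}\xi|\ge\eta$" and "$L_\xi[\dot x\oplus z]\models\chi(\vec\zeta)$" into $\mathcal L$, by a map that is $\Sigma_1$ over $\mathbb A$.

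The next lemma is the argument used by Friedman and Jensen [5] to prove Sacks's theorem on admissible ordinals.

**Lemma 5.2.** *If $\Gamma\subseteq\mathcal L$ is satisfiable and $\Sigma_1$ over $\mathbb A$, then it is satisfied by a real $x$ such that $\beta$ is $(x\oplus z)$-admissible.*

*Proof.* We build satisfiable $\Sigma_1$ theories $\Gamma=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, carrying out countably many tasks of two kinds.

A task of the first kind is given by a sentence $\phi$. We add $\phi$ or $\neg\phi$, and if we add a disjunction we also add one of its disjuncts.

A task of the second kind is given by an ordinal $\alpha<\beta$ and a $\Sigma_1$ formula $\chi(v)$ with ordinal parameters below $\beta$. For $\zeta<\alpha$ and all large $\xi<\beta$, let $\phi_{\zeta,\xi}$ say that $L_\xi[\dot x\oplus z]\models\chi(\zeta)$. If $\Gamma_k\cup\{\neg\phi_{\zeta,\xi}:\xi<\beta\}$ is satisfiable for some $\zeta<\alpha$, we let it be $\Gamma_{k+1}$. Otherwise we add nothing. In that case compactness shows that for each $\zeta<\alpha$ some $\phi_{\zeta,\xi}$ is a consequence of $\Gamma_k$. By $\Sigma_1$-collection in $\mathbb A$, one $\xi<\beta$ works for all $\zeta<\alpha$.

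By the tasks of the first kind, $\bigcup_k\Gamma_k$ is the $\mathcal L$-theory of a real $x$. By those of the second kind, $L_\beta[x\oplus z]$ satisfies $\Sigma_1$-collection over ordinals, with ordinal parameters. As $\beta$ is closed under the primitive recursive ordinal functions, this implies that $L_\beta[x\oplus z]$ is admissible. ∎

Chan and Jackson [3] proved almost everywhere club uniformization for relations indexed by countable sequences. The following theorem gives it for relations indexed by $\omega_1$-sequences, together with an explicit bound.

**Theorem 5.3.** *For each $f\in[\omega_1]^{\omega_1}_*$, let $\mathcal H_f$ be a nonempty set of functions from $\omega_1$ to $\omega_1$. There is a real $z$ such that, for a.e. $f$, there is $h\in\mathcal H_f$ under which every $(z,f)$-admissible is closed. In particular, $h(\alpha)<N_{z,f}(\alpha)$ for all $\alpha$.*

*Proof.* Let I play $x$ and II play $(y,u)$.

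- I fails at $\xi$ if $T_x{\restriction}\xi$ is illfounded.
- II fails at $\xi$ if $T_y{\restriction}\xi$ is illfounded, or if for some $\alpha\le\xi$ the tree $T_u{\restriction}\alpha$ has rank greater than $\xi$ but has no node of rank $\xi$.

The first-failure rule applies, so II loses ties. The clause about $u$ causes a failure at some stage iff $u$ is not a club code. If nobody fails, put $f=f_{C_x\cap C_y}$. Then II wins iff there is $h\in\mathcal H_f$ under which every point of $C_u$ is closed.

Suppose I has a winning strategy. The plays of II with $|T_y{\restriction}\xi|\le\eta$ and no failure at stages $\le\xi$ form a Borel set. On it $T_x{\restriction}\xi$ is wellfounded, with rank bounded by some $H(\xi,\eta)<\omega_1$. Choose a club code $y$ such that the points of $C_y$ are closed under $H$. For any club code $u$, the reply $x$ to $(y,u)$ satisfies $C_y\subseteq C_x$, so that $f=f_{C_y}$. By Lemma 3.2, II can choose $u$ so as to win, a contradiction.

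So II has a winning strategy, which we regard as a real $z$. By boundedness again, there is a club $E$ such that $C_x\subseteq C_y$ whenever I plays a club code $x$ with $C_x\subseteq E$. Fix such an $x$, let $(y,u)$ be the reply, and put $f=f_{C_x}$. By (2.1), it suffices to show that every $(z,f)$-admissible $\beta$ lies in $C_u$.

Suppose $\beta\notin C_u$. Then $|T_u{\restriction}\alpha|\ge\beta$ for some $\alpha<\beta$. Write $u(\dot x)$ for the second component of the reply to $\dot x$, and let $\Gamma$ consist of the sentences
$$|T_{\dot x}{\restriction}\xi|<f(\xi),\qquad |T_{u(\dot x)}{\restriction}\alpha|\ge\xi\qquad(\xi<\beta).$$
This theory is $\Sigma_1$ over $\mathbb A$. It is satisfied by $x$, because $\xi<f(\xi)\in C_x$.

Take $x'$ satisfying $\Gamma$ as in Lemma 5.2. The tree $T_{u(x')}{\restriction}\alpha$ belongs to the admissible set $L_\beta[x'\oplus z]$, so each of its nodes has rank less than $\beta$ or rank $\infty$. Its root has rank at least $\beta$, hence rank $\infty$. So if I plays $x'$, then II fails at $\beta$, while I fails at no stage below $\beta$. This contradicts the choice of $z$. ∎

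## 6. The ultrapowers of $\omega_n$

### 6.1 Reduction to a single ultrapower

Fix $n<\omega$. Let $\nu^n$ be the $n$-fold product of the club measure, on increasing tuples $\vec\alpha=(\alpha_1,\dots,\alpha_n)$. Put $\alpha_0=0$ and $\alpha_{n+1}=\omega_1$. Recall that $j_{\nu^n}(\omega_1)=\omega_{n+1}$ [8].

If $i\le n$ and $b(\vec\alpha)<\alpha_{i+1}$ a.e., then by normality $b$ depends a.e. only on $\alpha_1,\dots,\alpha_i$. Hence
$$b(\vec\alpha)<\alpha_{i+1}\text{ a.e.}\ \Longrightarrow\ \exists h:\omega_1\to\omega_1\ \ b(\vec\alpha)<h(\alpha_i)\text{ a.e.}\tag{6.1}$$

Let $\rho_n$ be the measure on pairs $p=(f,\vec\alpha)$ given by "for $\mu$-a.e. $f$, for $\nu^n$-a.e. $\vec\alpha$". By Theorem 5.3, every $A\in\rho_n$ contains a set of the form
$$\{(f,\vec\alpha):f\in[C]^{\omega_1}_*\text{ and }\alpha_1,\dots,\alpha_n\text{ are }(z,f)\text{-admissible}\}.\tag{6.2}$$

For a function $\Psi$ on pairs, write $\Psi_f$ for $\vec\alpha\mapsto\Psi(f,\vec\alpha)$. The next lemma is a sliding argument of the kind used by Kunen and Jackson (see [7]).

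**Lemma 6.1.** *Suppose that $\Phi(f)<[f\circ\Xi_f]_{\nu^n}$ for a.e. $f$, where $\Xi$ takes countable values. Then there is $h:\omega_1\to\omega_1$ such that $\Phi(f)<[h\circ f^-\circ\Xi_f]_{\nu^n}$ for a.e. $f$.*

*Proof.* Consider pairs $(g,f)$ of functions of the correct type with $f^-(\xi)<g(\xi)<f(\xi)$ for all $\xi$. Interleaving identifies these pairs with the members of $[\omega_1]^{\omega_1}_*$. Let $C$ be homogeneous for the property $\Phi(f)<[g\circ\Xi_f]_{\nu^n}$. Let $h(\gamma)$ be the $\omega$-th element of $C$ above $\gamma$, and let $C'$ be the set of points of $C$ closed under $h$.

Take $f\in[C']^{\omega_1}_*$ satisfying the hypothesis. Write $f=\sup_kf_k$ with $f_k<f$ pointwise. By countable completeness, $\Phi(f)<[f_k\circ\Xi_f]_{\nu^n}$ for some $k$. Then $g=h\circ\max(f_k,f^-)$ shows that the property holds on the homogeneous side. For an arbitrary $f\in[C']^{\omega_1}_*$, apply homogeneity to $g=h\circ f^-$. ∎

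For any $h$, we have $h\circ f^-<f$ pointwise for a.e. $f$. So the bound in the conclusion is smaller than the bound in the hypothesis.

**Lemma 6.2.** *Suppose the values of $\Psi$ are limit ordinals $\le\omega_1$. Then one of the following holds.*

1. *For some $i\le n$, $\Psi(p)=\alpha_{i+1}$ for $\rho_n$-a.e. $p$.*
2. *For some function $\Xi$, $\Psi(p)=f(\Xi(p))$ for $\rho_n$-a.e. $p$.*
3. *For some real $z$, $\Psi(p)$ is singular in $L[z,f]$ for $\rho_n$-a.e. $p$.*
4. *$\Psi(p)=\omega$ for $\rho_n$-a.e. $p$.*

*Proof.* Assume that 1, 2 and 4 fail. Let $\Xi(p)$ be the least $\xi$ with $f(\xi)>\Psi(p)$. Then $f^-(\Xi(p))\le\Psi(p)$, and one of the following cases holds almost everywhere.

*Case 1: $f^-(\Xi(p))<\Psi(p)$.* Apply Lemma 6.1 to $\Phi(f)=[\Psi_f]_{\nu^n}$. It gives a function $h$ under which $\Psi(p)$ is a.e. not closed. By (5.1), there is $z$ such that $\Psi(p)$ is a.e. not $z$-admissible. So it is singular in $L[z]$.

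*Case 2: $f^-(\Xi(p))=\Psi(p)$ and $\Xi(p)<\Psi(p)$.* Then $f{\restriction}\Xi(p)$ witnesses that $\Psi(p)$ is singular in $L[f]$.

*Case 3: $\Xi(p)\ge\Psi(p)$.* Then $\Psi(p)$ is closed under $f$. Fix $i\le n$ with $\alpha_i<\Psi(p)<\alpha_{i+1}$ a.e. By (6.1) and Theorem 5.3, there is $z$ with $\Psi(p)<N_{z,f}(\alpha_i)$ a.e. So $\Psi(p)$ is not $(z,f)$-admissible, and hence it is singular in $L[z,f]$. ∎

**Theorem 6.3.** *For every $\Phi:[\omega_1]^{\omega_1}_*\to\omega_{n+1}$ there is a function $\Psi$ with countable values such that $\Phi(f)=[\Psi_f]_{\nu^n}$ for a.e. $f$. Hence $j_\mu(\omega_{n+1})=j_{\rho_n}(\omega_1)$.*

*Proof.* For $\Psi$ with values $\le\omega_1$, put
$$e([\Psi]_{\rho_n})=\bigl[f\mapsto[\Psi_f]_{\nu^n}\bigr]_\mu .$$
The map $e$ preserves order, zero and successors, and it sends $j_{\rho_n}(\omega_1)$ to $j_\mu(\omega_{n+1})$.

Suppose $[\Phi]<j_\mu(\omega_{n+1})$ is the least ordinal missing from its range. Let $[\Psi]$ be least with $e([\Psi])>[\Phi]$. Then $\Psi$ takes limit values almost everywhere. In each case of Lemma 6.2 we find $[\Psi^*]<[\Psi]$ with $e([\Psi^*])\ge[\Phi]$, which is a contradiction.

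*Case 1: $\Psi(p)=\alpha_{i+1}$.* By (6.1), for a.e. $f$ there is $h$ with $\Phi(f)<[\vec\alpha\mapsto h(\alpha_i)]_{\nu^n}$. By Theorem 5.3, $\Psi^*(p)=N_{z,f}(\alpha_i)$ works for some $z$.

*Case 2: $\Psi(p)=f(\Xi(p))$.* Take $\Psi^*(p)=h(f^-(\Xi(p)))$, with $h$ from Lemma 6.1.

*Case 3: $\Psi(p)$ is singular in $L[z,f]$.* Let $\Psi'(p)$ be its cofinality there, and let $c_p:\Psi'(p)\to\Psi(p)$ be the least cofinal map in $L[z,f]$. If $b$ represents $\Phi(f)$, let $\Phi'(f)$ be the $\nu^n$-class of
$$\vec\alpha\mapsto\min\{\zeta:c_{(f,\vec\alpha)}(\zeta)\ge b(\vec\alpha)\}.$$
This class does not depend on $b$. We have $[\Phi']<e([\Psi'])\le[\Phi]$, so $[\Phi']=e([\Psi''])$ for some $[\Psi'']<[\Psi']$. Take $\Psi^*(p)=c_p(\Psi''(p))$.

*Case 4: $\Psi(p)=\omega$.* Then $\Phi$ is a.e. equal to a fixed integer, and we let $\Psi^*$ be that constant. ∎

### 6.2 The Martin measure

For a degree-invariant function $\psi:\mathbb R\to\omega_1$, let $[\psi]_{\mathcal D}$ be the ordinal it represents modulo the Martin measure. We use Martin's lemma (see [10]): if countably many sets cover a cone, then one of them contains $[Q]$ for a pointed perfect tree $Q$. Every degree above $Q$ has a representative in $[Q]$.

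Put $\omega^y_0=\omega$, let $\omega^y_{\xi+1}$ be the least $y$-admissible above $\omega^y_\xi$, and take suprema at limits. For $1\le i<\omega$, let $\iota^y_i$ be the $i$-th *$y$-recursively inaccessible*, that is, the $i$-th $y$-admissible limit of $y$-admissibles. Put $\iota^y_0=0$ and $\iota^y_\omega=\sup_i\iota^y_i$. The ranks of ordinal assignments of this kind were studied by Martin and Steel; see [12].

Define
$$f_y(\xi)=\begin{cases}\omega^y_{\xi+1}&\text{if }\xi<\iota^y_\omega,\\[2pt] \omega^y_{\omega\cdot\xi+\omega}&\text{otherwise,}\end{cases}\qquad p_y=(f_y,\iota^y_1,\dots,\iota^y_n).$$
The first clause covers only countably many $\xi$, so $f_y$ is of the correct type. The pair $p_y$ depends only on the degree of $y$.

If $z\le_Ty$ and $1\le i<\omega$, then $\iota^y_i$ is $(z,f_y)$-admissible, because $f_y{\restriction}\iota^y_i$ is $\Delta_1$ over $L_{\iota^y_i}[y]$. So (5.1) and (6.2) give
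$$A\in\rho_n\iff p_y\in A\text{ for a cone of }y.\tag{6.3}$$

For a sentence $\chi$, let $o_\chi(y)$ be the least $\zeta\ge1$ with $(J_\zeta[y],\in,y)\models\chi$, if there is one.

**Lemma 6.4.** *If $1\le\zeta<\iota^y_\omega$, then $\zeta=o_\chi(y)$ for some $\chi$. Hence, given finitely many functions $\psi$ with $1\le\psi(y)<\iota^y_\omega$ on a cone, there is a pointed perfect tree $Q$ such that each $\psi$ agrees on $[Q]$ with some $o_\chi$.*

*Proof.* Let $\zeta\ge1$ be least not of the form $o_\chi(y)$. Clearly $\zeta>1$. The sentence "some level satisfies $\chi$" first holds at $o_\chi(y)+1$, so $\zeta$ is a limit. Every smaller level is $\Sigma_1$-definable in $J_\zeta[y]$ without parameters. Hence so is every ordinal of $J_\zeta[y]$, and so is every element.

By the choice of $\zeta$, each sentence true in $J_\zeta[y]$ holds at a smaller level. Since $\Sigma_1$ definitions are upward absolute, the same is true of formulas with parameters. This reflection property implies that $\zeta$ is $y$-admissible, then that it is $y$-recursively inaccessible, and then that it is a limit of $y$-recursively inaccessibles. So $\zeta\ge\iota^y_\omega$.

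The second assertion follows by Martin's lemma. ∎

The tree $Q$ can be taken with $[Q]$ inside any given cone.

**Lemma 6.5.** *Suppose $\psi$ is degree invariant and $\psi(y)<\iota^y_{i+1}$ on a cone. Then there is $z$ such that $\psi(y)<N_{z,f_y}(\iota^y_i)$ on a cone.*

*Proof.* We may assume $\psi\ge1$. Choose $Q$ and $\chi$ with $\psi(y)=o_\chi(y)<\iota^y_{i+1}$ on $[Q]$, and let $z$ code $Q$. Suppose that $y\in[Q]$ and $\beta=N_{z,f_y}(\iota^y_i)\le\psi(y)$. Let $\Gamma$ say that:

- $\dot x\in[Q]$;
- $J_\xi[\dot x]\not\models\chi$ for $1\le\xi<\beta$;
- the ordinals $\iota^y_1,\dots,\iota^y_i$, and $f_y(\xi)$ for all $\xi<\beta$, are $\dot x$-admissible.

This theory is $\Sigma_1$ over $(L_\beta[z,f_y],\in,f_y{\restriction}\beta)$, and $y$ satisfies it. Take $x$ as in Lemma 5.2. The ordinals $\iota^y_1,\dots,\iota^y_i,\beta$ are $x$-admissible and closed under $f_y$, so they are all $x$-recursively inaccessible. Thus $\iota^x_{i+1}\le\beta\le o_\chi(x)$, contradicting $x\in[Q]$. ∎

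**Lemma 6.6.** *Suppose $\gamma$ and $\psi$ are degree invariant and, on a cone, $\gamma(y)<\iota^y_\omega$ and $\psi(y)$ is less than the least $y$-admissible above $\gamma(y)$. Then there is $h:\omega_1\to\omega_1$ with $\psi(y)<h(\gamma(y))$ on a cone.*

*Proof.* Apply Lemma 6.4 to $\gamma+1$ and $\psi+1$, obtaining $Q$ with $\psi+1=o_\chi$ on $[Q]$. For $\alpha<\omega_1$, the set $B=\{y\in[Q]:\gamma(y)=\alpha\}$ is Borel. It suffices to show that $\psi$ is bounded on $B$.

Fix a code $w$ for $\alpha$. For $y\in B$ we have $o_\chi(y)<\omega_1^{y\oplus w}$. Let $R(y,v)$ be the $\Pi^1_1$ relation "$v\in\mathrm{WO}$ and $o_\chi(y)\le|v|$". If $\psi$ were unbounded on $B$, then a linear order $v$ would be a wellorder iff
$$\exists y\in B\ \forall k\ \bigl(R(y,\{k\}^{y\oplus w})\rightarrow v\text{ embeds into }\{k\}^{y\oplus w}\bigr).$$
This would make WO a $\boldsymbol\Sigma^1_1$ set. ∎

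**Theorem 6.7.** *For $1\le n\le\omega$,*
$$j_\mu(\omega_n)=[y\mapsto\iota^y_n]_{\mathcal D}.$$

*Proof.* The case of $\omega$ follows from the finite cases by countable completeness. By Theorem 6.3, it remains to show that $j_{\rho_n}(\omega_1)=[y\mapsto\iota^y_{n+1}]_{\mathcal D}$ for $n<\omega$.

For $\Psi$ with countable values, put
$$k([\Psi]_{\rho_n})=[y\mapsto\Psi(p_y)]_{\mathcal D}.$$
By (6.3), $k$ is well defined and preserves order, zero and successors. By (6.1) and Theorem 5.3, there is $z$ with $\Psi(p)<N_{z,f}(\alpha_n)$ a.e. So $\Psi(p_y)<\iota^y_{n+1}$ on a cone. We may therefore extend $k$ by sending $j_{\rho_n}(\omega_1)$ to $[y\mapsto\iota^y_{n+1}]_{\mathcal D}$.

Suppose $[\psi]_{\mathcal D}$ is the least ordinal below this value that is missing from the range of $k$. Let $[\Psi]$ be least with $k([\Psi])>[\psi]_{\mathcal D}$. As in Theorem 6.3, we use Lemma 6.2 to find $[\Psi^*]<[\Psi]$ with $k([\Psi^*])\ge[\psi]_{\mathcal D}$.

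*Case 1: $\Psi(p)=\alpha_{i+1}$.* Take $\Psi^*(p)=N_{z,f}(\alpha_i)$, with $z$ from Lemma 6.5.

*Case 2: $\Psi(p)=f(\Xi(p))$.* On a cone $\Psi(p_y)<\iota^y_\omega$, so $\Psi(p_y)$ is the least $y$-admissible above $\gamma(y)=f_y^-(\Xi(p_y))$. Take $\Psi^*(p)=h(f^-(\Xi(p)))$, with $h$ from Lemma 6.6.

*Case 3: $\Psi(p)$ is singular in $L[z,f]$.* Let $c_p:\Psi'(p)\to\Psi(p)$ be as before, and put $\psi'(y)=\min\{\zeta:c_{p_y}(\zeta)\ge\psi(y)\}$. Then $[\psi']_{\mathcal D}<k([\Psi'])\le[\psi]_{\mathcal D}$. So $[\psi']_{\mathcal D}=k([\Psi''])$ for some $[\Psi'']<[\Psi']$. Take $\Psi^*(p)=c_p(\Psi''(p))$.

*Case 4: $\Psi(p)=\omega$.* Then $\psi$ is a fixed integer on a cone, and we let $\Psi^*$ be that constant. ∎

**Theorem 6.8.** $j_\mu(\omega_{\omega+1})=\omega_{\omega+1}$.

*Proof.* We first bound $j_\mu(\omega_\omega)$. Call $(Q,\chi)$ *valid* if $Q$ is a pointed perfect tree and $o_\chi(y)$ exists and is less than $\iota^y_\omega$ for all $y\in[Q]$. A failure of the last clause is witnessed by some $y$ and a countable level of $L[y]$ beyond $\iota^y_\omega$. So validity is $\Pi^1_2$.

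For valid pairs, put $(Q,\chi)\prec(Q',\chi')$ iff there is $z$ such that $o_\chi(y)<o_{\chi'}(y')$ whenever $y\in[Q]$, $y'\in[Q']$ and $y\equiv_Ty'\ge_Tz$. A failure of this inequality is also witnessed by countable levels, so $\prec$ is $\Sigma^1_3$. It is wellfounded, as one sees by evaluating a descending sequence at a sufficiently large degree.

By Lemma 6.4, every nonzero ordinal below $[y\mapsto\iota^y_\omega]_{\mathcal D}$ is represented by a valid pair, and smaller ordinals have $\prec$-smaller pairs. Fact 5 and Theorem 6.7 give $j_\mu(\omega_\omega)<\omega_{\omega+1}$.

An injection of $\alpha$ into $\omega_\omega$ induces an injection of $j_\mu(\alpha)$ into $j_\mu(\omega_\omega)$. So $j_\mu(\alpha)<\omega_{\omega+1}$ for all $\alpha<\omega_{\omega+1}$.

It remains to show that every $\Phi:[\omega_1]^{\omega_1}_*\to\omega_{\omega+1}$ is bounded almost everywhere. Let $P_3$ and $\varphi_3$ be as in Fact 3 for $m=1$. Let I play $x$ and II play $(y,u)$. Player I fails at $\xi<\omega_1$ if $T_x{\restriction}\xi$ is illfounded, II fails at $\xi$ if $T_y{\restriction}\xi$ is illfounded, and the first-failure rule applies. If nobody fails, II wins iff $\varphi_3(u)=\Phi(f_{C_x\cap C_y})$.

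As in Theorem 5.3, II has a winning strategy. The reals $u$ it plays against club codes form a $\boldsymbol\Sigma^1_3$ subset of $P_3$, so their norms are bounded by some $\alpha<\omega_{\omega+1}$. By Lemma 3.2 and (2.1), $\Phi(f)\le\alpha$ for a.e. $f$. ∎

### 6.3 Uniform indiscernibles

Let $(u_\xi)_{\xi\ge1}$ enumerate the uniform indiscernibles. Recall that $u_n=\omega_n$ for $1\le n\le\omega$, and that the infinite regular cardinals below $\omega_{\omega+1}$ are $\omega$, $\omega_1$ and $\omega_2$ [8].

**Theorem 6.9.** *The ordinal $j_\mu(\omega_1)$ is the least $\vartheta$ such that $u_\vartheta=\vartheta$ and $\vartheta$ is regular in $L[z,(u_{\xi+1})_{\xi<\vartheta}]$ for every real $z$. It has cardinality $\aleph_\omega$ and cofinality $\omega_2$.*

*Proof.* Put $\vartheta=j_\mu(\omega_1)$, and define $F:\vartheta\to\vartheta$ by $F([\Xi]_\mu)=[f\mapsto f(\Xi(f))]_\mu$. The models $L[z,f]$ are uniformly wellordered. So Łoś's theorem holds for their ultraproduct, which is $L[z,F]$.

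By Łoś's theorem for $L[z^\#]$, the ordinal $[\Phi]_\mu$ is a Silver indiscernible for $L[z]$ iff $\Phi(f)$ is one for a.e. $f$. By (5.1), an ordinal $[\Phi]_\mu<\vartheta$ is therefore a uniform indiscernible iff, for every club $C$, we have $\Phi(f)\in C$ a.e. By Lemma 6.1 with $n=0$, this holds iff $\Phi(f)$ is a.e. in the closure of $\operatorname{ran}f$. Since $F$ is increasing and everywhere discontinuous, $F(\xi)=u_{\xi+1}$ for all $\xi<\vartheta$.

Thus $u_\vartheta=\vartheta$, and $\vartheta$ is regular in every $L[z,F]$. Put $\vartheta_z=[f\mapsto N_{z,f}(0)]_\mu$. This is the least closure point $\beta$ of $F$ such that $(L_\beta[z,F],\in,F{\restriction}\beta)$ is admissible. By Theorem 5.3, $\vartheta=\sup_z\vartheta_z$. Hence each $\beta=u_\beta<\vartheta$ is singular in some $L[z,F{\restriction}\beta]$. This proves the first assertion.

We have $\omega_\omega<\vartheta<\omega_{\omega+1}$, and $\operatorname{cf}\vartheta>\omega$ because countably many functions into $\omega_1$ have a pointwise bound. Suppose $(\zeta_\alpha)_{\alpha<\omega_1}$ is increasing and cofinal in $\vartheta$. Let I play $w$ and II play $y$, where II wins iff $w\notin\mathrm{WO}$ or $\vartheta_y>\zeta_{|w|}$. By boundedness, II has a winning strategy $z$. So $\vartheta_{z\oplus w}>\zeta_{|w|}$ for all $w\in\mathrm{WO}$.

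Choose $\beta<\vartheta$ with $(L_\beta[z,F],\in,F{\restriction}\beta)\prec(L_\vartheta[z,F],\in,F)$. Then $\beta>\omega_1$. Under AD, each infinite $\alpha<\omega_1$ has only countably many subsets in $L[z,F]$. So $\alpha$ has a code $w$ obtained from a $\mathrm{Col}(\omega,\alpha)$-generic over $L[z,F]$. The resulting extension of $L_\beta[z,F]$ is admissible relative to $F{\restriction}\beta$. Hence $\zeta_\alpha<\vartheta_{z\oplus w}\le\beta$ for all such $\alpha$, a contradiction. So $\operatorname{cf}\vartheta=\omega_2$. ∎
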